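\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\sH}{\mathsf H}
\newcommand{\htop}{h_{\textup{top}}}
\newcommand{\ubd}{\overline{\dim}_B}

\begin{document}
\title[Graph-directed sponges and invariant sets]{Assouad-type dimensions of graph-directed sponges and sharp dimension inequalities for invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Assouad dimension, the whole Assouad spectrum and the lower dimension of graph-directed Bedford-McMullen sponges in $\mathbb R^d$, with no irreducibility or separation assumption. We then prove sharp inequalities between the Hausdorff, box and Assouad dimensions, one for these sponges and one for all compact sets invariant under a diagonal expanding toral endomorphism. For every such set, equality of the upper box and Assouad dimensions forces the Hausdorff dimension to take the same value. In the plane we describe exactly which triples of dimensions occur.
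\end{abstract}

\maketitle

\section{Introduction}

The carpets of Bedford and McMullen \cite{B84,Mc84} are the simplest invariant sets of a non-conformal expanding map. Kenyon and Peres \cite{KP1,KP2} extended their theory to sponges and to sets coded by subshifts, and expressed the Hausdorff dimension of every such set by a variational principle. The box dimension is less stable. It is known for sofic shifts, by Fraser and Jurga \cite{FJ} in the plane and by Qiu and Wang \cite{QW} in $\mathbb R^d$, but for a general subshift it need not exist \cite{J23}.

The Assouad and lower dimensions of carpets were found by Mackay \cite{M11} and Fraser \cite{F14}, and those of sponges by Fraser and Howroyd \cite{FH,How}. The corresponding spectra were computed by Fraser and Yu \cite{FY} for carpets and by Huo \cite{Huo} for sponges in $\mathbb R^3$. In higher dimensions, \cite{Huo} covers small and large values of the parameter. All these results concern full shifts. Qiu, Wang and Wang \cite{QWW} treated graph-directed carpets in the plane. They gave formulas for the Assouad and lower dimensions, and proved that $\dim_BX=\dim_AX$ implies $\dim_HX=\dim_AX$ for these carpets. Our references to statements in \cite{QWW} are to its arXiv version.

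This paper treats graph-directed sponges in every dimension. For the comparison of dimensions, it also removes the graph altogether.

\vspace{0.2cm}

Fix integers $n_1>\cdots>n_s\ge2$, where $s\ge2$, and a splitting $\mathbb R^d=\mathbb R^{d_1}\times\cdots\times\mathbb R^{d_s}$ into \textit{blocks}. Let $\Lambda$ be the diagonal matrix which multiplies the $i$-th block by $n_i$, and let $\D=\prod_i\{0,\dots,n_i-1\}^{d_i}$. Put
$$
\ell_0=0,\qquad \ell_i=\frac1{\log n_i},\qquad \kappa=\frac{\ell_1}{\ell_s}=\frac{\log n_s}{\log n_1},\qquad \theta_*=\max_{2\le i\le s}\frac{\ell_{i-1}}{\ell_i}.
$$
A \textit{subshift} is a non-empty closed set $\I\subseteq\D^{\mathbb N}$ with $\sigma(\I)\subseteq\I$, where $\sigma$ is the left shift. We call
$$
X=\Pi(\I),\qquad\text{where }\ \Pi(\omega)=\sum_{p\ge1}\Lambda^{-p}\omega_p,
$$
a \textit{$\Lambda$-invariant set}. Modulo $\mathbb Z^d$, these are exactly the non-empty compact subsets of the torus which $\Lambda$ maps into themselves.

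Now let $G=(V,E)$ be a finite directed graph in which every vertex has an outgoing edge. Give each edge an arbitrary \textit{label} $\xi_e\in\D$. The labels of infinite paths form a subshift $\I$, and we call $X=\Pi(\I)$ a \textit{graph-directed sponge}. It is the union of the attractors $X_v$, $v\in V$, of the graph-directed system $\psi_e(x)=\Lambda^{-1}(x+\xi_e)$. A \textit{component} of $G$ is a maximal strongly connected subgraph $H$ with at least one edge, and $\I_H$ is its subshift. We write $H\preceq H'$ if $H'$ can be reached from $H$, allowing $H=H'$.

For $1\le i\le s+1$, let $\pi_i$ be the projection which replaces the first $i-1$ blocks by zero. It acts on words letter by letter. Let $\I^k$ be the set of words of length $k$ occurring in $\I$. For $i\le j$, define the \textit{maximal fibre entropy}
$$
h_{ij}(\I)=\lim_{k\to\infty}\frac1k\log\max_z\#\{y\in\pi_i\I^k:\pi_jy=z\},
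$$
and write $h_{ij}(H)=h_{ij}(\I_H)$. In Subsection \ref{subsec23} we attach to $G$ finitely many explicit integer matrices, and define $\beta_\tau$ by minimising over certain products of them of length $O(\tau)$.

\begin{theorem}\label{th1}
For every graph-directed sponge $X$,
\begin{equation}\label{eA}
\dim_AX=\max_{H_1\preceq\cdots\preceq H_s}\ \sum_{i=1}^s\frac{h_{i,i+1}(H_i)}{\log n_i}
\qquad\text{and}\qquad
\dim_LX=\lim_{\tau\to\infty}\frac{\log\beta_\tau}{\tau}.
\end{equation}
\end{theorem}

For $d=2$ the first formula is equivalent to that of \cite[Theorem 1.3]{QWW}. The second is new even for $d=2$, because the formula for $\dim_LX$ in \cite[Theorem 1.1]{QWW} does not hold for all graphs. Remark \ref{re1} gives a two-vertex presentation of the unit square for which it returns at most $1$.

The formula for $\dim_AX$ is one end of a formula for the Assouad spectrum. Given $\theta\in[0,1)$, list the distinct numbers among $0,\ell_1,\dots,\ell_s,\theta\ell_1,\dots,\theta\ell_s$ as $0=p_0<p_1<\cdots<p_M$, and put
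$$
i_r=1+\#\{i\ge1:\ell_i<p_r\},\qquad j_r=1+\#\{i\ge1:\theta\ell_i<p_r\}.
$$

\begin{theorem}\label{th2}
For every graph-directed sponge $X$ and every $\theta\in[0,1)$,
\begin{equation}\label{eS}
\dim_A^\theta X=\frac1{1-\theta}\max_{H_1\preceq\cdots\preceq H_M}\ \sum_{r=1}^M(p_r-p_{r-1})\,h_{i_rj_r}(H_r).
\end{equation}
Moreover, $\dim_A^\theta X=\dim_AX$ for $\theta\ge\theta_*$, and $\dim_L^\theta X=\dim_LX$ for $\theta>\theta_*$.
\end{theorem}

At $\theta=0$ we recover the box dimension, found in \cite{FJ,QW}. When $G$ has one vertex, $e^{h_{ij}}$ is the size of a largest fibre of digits, and \eqref{eS} supplies the part of the Assouad spectrum not covered by \cite{Huo} for $d\ge4$.

\vspace{0.2cm}

We next compare the dimensions. For graph-directed sponges, the implication proved in \cite{QWW} is the degenerate case of a linear inequality.

\begin{theorem}\label{th3}
Every graph-directed sponge $X$ satisfies
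\begin{equation}\label{eLin}
\dim_BX\le\kappa\dim_HX+(1-\kappa)\dim_AX.
\end{equation}
For every $\Lambda$, equality holds for some $X$ with $\dim_HX<\dim_AX$. If $G$ is strongly connected, the three dimensions are either all equal or all distinct.
\end{theorem}

For full shifts, the last dichotomy also includes the lower dimension \cite{F14,FH}. This fails for strongly connected graphs, already in the plane; see Remark \ref{re2}.

For a general subshift, no such formulas for the box and Assouad dimensions are available, and \eqref{eLin} is false. Nevertheless the implication survives, in the following sharp form.

\begin{theorem}\label{th4}
Let $X$ be any $\Lambda$-invariant set, and write $h=\dim_HX$, $b=\ubd X$ and $a=\dim_AX$. If $h<a$, then
\begin{equation}\label{eExp}
a-b\ \ge\ (a-h)\,\kappa^{h/(a-h)}.
\end{equation}
In particular, $\ubd X=\dim_AX$ implies $\dim_HX=\dim_BX=\dim_AX$.
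\end{theorem}

In the plane we can list all the relations between the three dimensions. Put
$$
\Phi(h,\delta)=(1-\kappa)^2\sum_{j\ge1}\kappa^{j-1}\min\{j\delta,\ h,\ 2-h\}.
$$

\begin{theorem}\label{th5}
Let $d=s=2$. There is a $\Lambda$-invariant set $X$ with $(\dim_HX,\ubd X,\dim_AX)=(h,b,a)$ if and only if
\begin{equation}\label{eReg}
0\le h\le a\le\min\{2h,2\}\qquad\text{and}\qquad h\le b\le h+\Phi(h,a-h).
\end{equation}
In that case $X$ can be chosen so that its box dimension exists.
\end{theorem}

If $0<h\le1$ and $J\in\mathbb N$, then $\Phi(h,h/J)=(1-\kappa^J)h/J$. Placing the sets of Theorem \ref{th5} in the first and last coordinates, we see that for every $\Lambda$ equality holds in \eqref{eExp} for some $X$ with $h/(a-h)=J$. For $J\ge2$ these sets violate \eqref{eLin}. As in \cite{FJ,QWW}, invariance means $\sigma(\I)\subseteq\I$. We do not determine which triples occur when $\sigma(\I)=\I$ is required, nor the lower spectrum for $\theta\le\theta_*$.

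Section \ref{sec2} contains the notation and the definition of $\beta_\tau$. The parts of Theorems \ref{th1} and \ref{th2} on the Assouad dimension and spectrum are proved in Section \ref{sec3}, and the remaining parts in Section \ref{sec4}. Section \ref{sec5} proves Theorems \ref{th3}--\ref{th5}.

\section{Preliminary}\label{sec2}

\subsection{Notations and background}

The letter $C$ denotes positive constants independent of the scales, and $\asymp$ means equality up to such factors. Let $\mathcal N_r(F)$ be the least number of closed balls of radius $r$ needed to cover $F$. Let $\nu^+(t,t')$ and $\nu^-(t,t')$ be the supremum and the infimum of
$$
\mathcal N_{e^{-t'}}\big(X\cap B(x,e^{-t})\big)
$$
over $x\in X$. Then $\dim_AX$ is the infimum of those $\lambda$ for which $\nu^+(t,t')\le Ce^{\lambda(t'-t)}$ for some $C$ and all $0\le t\le t'$. Likewise $\dim_LX$ is the supremum of those $\lambda$ for which $\nu^-(t,t')\ge C^{-1}e^{\lambda(t'-t)}$. The spectra are
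$$
\dim_A^\theta X=\limsup_{t\to\infty}\frac{\log\nu^+(\theta t,t)}{(1-\theta)t},\qquad
\dim_L^\theta X=\liminf_{t\to\infty}\frac{\log\nu^-(\theta t,t)}{(1-\theta)t},
$$
so that $\dim_A^0X=\ubd X$. See \cite{F21} for background.

The limit defining $h_{ij}(\I)$ exists and is an infimum, by submultiplicativity. We have $h_{ii}=0$ and $h_{i,s+1}(\I)=\htop(\pi_i\I)$. Counting words, and bounding a conditional entropy by the logarithm of the size of a fibre, gives
\begin{equation}\label{e21}
h_{r,s+1}(\I)\le\sum_{i=r}^sh_{i,i+1}(\I),\qquad h(\pi_i\mu)-h(\pi_{i+1}\mu)\le h_{i,i+1}(\I)
\end{equation}
for every $\sigma$-invariant probability measure $\mu$ on $\I$. We shall quote two results.

\begin{proposition}\label{p1}
Let $\I$ be a subshift and $X=\Pi(\I)$.

\textup{(i) (Kenyon and Peres \cite[Theorem 1.1 and Lemma 4.3]{KP2})} With $\mu$ ranging over the invariant probability measures on $\I$,
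$$
\dim_HX=\max_\mu\sum_{i=1}^s(\ell_i-\ell_{i-1})h(\pi_i\mu)=\max_\mu\sum_{i=1}^s\ell_i\big(h(\pi_i\mu)-h(\pi_{i+1}\mu)\big).
$$

\textup{(ii) (Feng \cite[Theorem 3.1]{Feng})} Suppose that $\I$ has weak specification, that is, any two of its words can be joined by a word of bounded length. If $\dim_HX=\dim_BX$, then
$$
\#\{y\in\I^k:\pi_iy=z\}\asymp e^{k(\htop(\I)-\htop(\pi_i\I))}
$$
for $1\le i\le s$, uniformly in $k$ and $z\in\pi_i\I^k$.
\end{proposition}

\subsection{Approximate cubes}

In this subsection $\I$ is any subshift. A \textit{depth} is a vector $\bk$ of integers $0\le k_1\le\cdots\le k_s$. Let $\omega|_\bk$ be the sequence obtained from $\omega$ by setting the $i$-th block $\omega_p^{(i)}$ of $\omega_p$ to zero whenever $p>k_i$. Its $p$-th letter is $\pi_{\iota_\bk(p)}\omega_p$, where
$$
\iota_\bk(p)=1+\#\{i:k_i<p\}.
$$
The point $\Pi(\omega)$ lies in the grid box
$$
Q_\bk(\omega)=\Pi(\omega|_\bk)+\prod_{i=1}^s[0,n_i^{-k_i}]^{d_i},
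$$
and this box determines $\omega|_\bk$. For the depth $\bk(t)=(\lfloor\ell_it\rfloor)_{i=1}^s$, all its sides are comparable to $e^{-t}$. For $\omega\in\I$ and depths $\bk\le\bk'$, put
\begin{align*}
N(\omega;\bk,\bk')&=\#\{\omega'|_{\bk'}:\omega'\in\I,\ \omega'|_\bk=\omega|_\bk\},\\
N^*(\omega;\bk,\bk')&=\#\{\omega'|_{\bk'}:\omega'\in\I,\ Q_\bk(\omega')\cap Q_\bk(\omega)\ne\emptyset\},
\end{align*}
and let $N(t,t')=\max_{\omega\in\I}N(\omega;\bk(t),\bk(t'))$ for $0\le t\le t'$.

\begin{lemma}\label{le1}
For every $D\ge0$ there is $C>0$ such that, if the depths $\bk\le\bk'$ differ from $\bk(t)$ and $\bk(t')$ by at most $D$ in each entry, then for $\omega\in\I$ and $x=\Pi(\omega)$,
$$
C^{-1}\mathcal N_{e^{-t'}}\big(X\cap B(x,e^{-t-C})\big)\le N^*(\omega;\bk,\bk')\le C\mathcal N_{e^{-t'}}\big(X\cap B(x,e^{-t+C})\big).
$$
Moreover, $N(t,t')\asymp\nu^+(t,t')$ and $N^*(\omega;\bk,\bk')\le CN(t,t')$.
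\end{lemma}
\begin{proof}
Two disjoint boxes of depth $\bk$ are at distance at least the shortest side. So the boxes of depth $\bk'$ counted by $N^*$ cover $X\cap B(x,e^{-t-C})$. Each of them contains a point of $X\cap B(x,e^{-t+C})$. Each is covered by boundedly many balls of radius $e^{-t'}$, and each such ball meets boundedly many of them. This proves the displayed bounds. The rest follows because $N\le N^*\le3^d\max_\omega N$, and because changing $t$ by a bounded amount changes $\nu^+(t,t')$ by a bounded factor.
\end{proof}

One can pass from $\omega|_\bk$ to $\omega|_{\bk'}$ by revealing the $i$-th block at the positions in $(k_i,k_i']$, for $i=s,s-1,\dots,1$ in turn. At step $i$, the letters $\pi_{i+1}\omega_p$ at these positions are already known. So for any $\epsilon>0$ there are at most $Ce^{(k_i'-k_i)(h_{i,i+1}(\I)+\epsilon)}$ choices at that step. Hence every $\Lambda$-invariant set satisfies
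\begin{equation}\label{e22}
\dim_AX\le\sum_{i=1}^s\ell_ih_{i,i+1}(\I).
\end{equation}

\subsection{The numbers $\beta_\tau$}\label{subsec23}

Now let $\I$ be given by a graph $G$. A set can be thin inside a box and thick just outside it, so for the lower dimension we have to use $N^*$. We compute it by combining two standard devices: the subset construction \cite[Section 3.3]{LM}, and the recording of relative positions of neighbours, as in the finite type condition \cite{NW}. Let
$$
\mathcal S=\{U:\emptyset\ne U\subseteq V\}\times\{-1,0,1\}^d.
$$
For $\xi\in\pi_i\D$, let $F_i(U,\xi)$ be the set of terminal vertices of the edges $e$ which start in $U$ and satisfy $\pi_i\xi_e=\xi$. For $i\le j$ and $\zeta\in\D$, define an $\mathcal S\times\mathcal S$ matrix by
$$
A_{ij}(\zeta)\big((U,c),(U',c')\big)=\#\big\{\xi\in\pi_i\D:F_i(U,\xi)=U',\ \pi_j(\Lambda c+\xi-\zeta)=c'\big\}.
$$
For a word $z=\zeta_1\cdots\zeta_k$, put $A_{ij}(z)=A_{ij}(\zeta_1)\cdots A_{ij}(\zeta_k)$. Let $\be$ be the unit row vector at $(V,0)$, and let $\one$ be the column vector of ones.

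\begin{lemma}\label{le2}
For $\omega\in\I$ and $\bk\le\bk'$, with the factors ordered from left to right,
$$
N^*(\omega;\bk,\bk')=\be\Big(\prod_{p=1}^{k_s'}A_{\iota_{\bk'}(p),\iota_\bk(p)}(\omega_p)\Big)\one.
$$
\end{lemma}
\begin{proof}
Given a word $\xi_1\cdots\xi_{k_s'}$ with $\xi_p\in\pi_{\iota_{\bk'}(p)}\D$, put $U_0=V$, $c_0=0$ and
$$
U_p=F_{\iota_{\bk'}(p)}(U_{p-1},\xi_p),\qquad c_p=\pi_{\iota_\bk(p)}(\Lambda c_{p-1}+\xi_p-\omega_p).
$$
The matrix product counts the words for which $(U_p,c_p)\in\mathcal S$ for all $p$. The sets $U_p$ are all non-empty exactly when the word, followed by zeros, equals $\omega'|_{\bk'}$ for some $\omega'\in\I$. Next,
$$
c_p^{(i)}=\sum_{q\le p}n_i^{p-q}\big(\xi_q^{(i)}-\omega_q^{(i)}\big)\quad\text{for }p\le k_i,\qquad c_p^{(i)}=0\quad\text{for }p>k_i.
$$
Thus $Q_\bk(\omega')$ meets $Q_\bk(\omega)$ exactly when $c_{k_i}^{(i)}\in\{-1,0,1\}^{d_i}$ for every $i$. Since $2n_i-(n_i-1)\ge2$, an entry of $c_p^{(i)}$ of modulus at least $2$ remains so up to $p=k_i$. Hence this condition is equivalent to $c_p\in\{-1,0,1\}^d$ for all $p$.
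\end{proof}

Write $A_i=A_{i,i+1}$, $B_i=A_{ii}$, $\I^*=\bigcup_k\I^k$ and $K=2^{s(\#\mathcal S)^2}$. For real $\tau\ge0$, define
\begin{equation}\label{eB}
\beta_\tau=\min\ \be\,B_1(y_1)A_1(z_1)B_2(y_2)A_2(z_2)\cdots B_s(y_s)A_s(z_s)\,\one,
\end{equation}
where the minimum is over the words satisfying
$$
y_1z_1\cdots y_sz_s\in\I^*,\qquad K\le|y_i|<2K,\qquad |z_i|=\lfloor\ell_i\tau\rfloor.
$$

\section{Assouad dimension and spectrum}\label{sec3}

Denote the maxima in \eqref{eA} and \eqref{eS} by $\alpha$ and $P(\theta)$. We extend the reachability relation $\preceq$ to vertices. For $u,v\in V$ and a word $z$, let $W_{ij}(u,v;z)$ be the number of distinct words $\pi_iy$ such that $y$ labels a path from $u$ to $v$ and $\pi_jy=z$. The first two lemmas give the upper bounds.

\begin{lemma}\label{le3}
For $\epsilon>0$ there is $C>0$ such that, if $|z|\ge\#V$ and $W_{ij}(u,v;z)>0$, then
$$
W_{ij}(u,v;z)\le Ce^{|z|(h_{ij}(H)+\epsilon)}
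$$
for some component $H$ with $u\preceq H\preceq v$.
\end{lemma}
\begin{proof}
A path of length $k=|z|\ge\#V$ contains a cycle, so there are components between $u$ and $v$. Let $H$ maximise $h_{ij}$ among them. Every path from $u$ to $v$ consists of at most $\#V$ segments, each inside one such component, and at most $\#V$ further edges. The number of ways to choose these components, these edges and their positions is bounded by a polynomial in $k$. For each choice, the definition of $h_{ij}$, applied to each segment, leaves at most $Ce^{k(h_{ij}(H)+\epsilon/2)}$ words.
\end{proof}

\begin{lemma}\label{le4}
For $\epsilon>0$ there is $C>0$ with the following property. Let $\bk\le\bk'$. Suppose that $\{1,\dots,k_s'\}$ is divided into consecutive intervals $J_1,\dots,J_m$, where $m\le2s$ and $\#J_r\ge\#V$, and that $(\iota_{\bk'},\iota_\bk)$ has a constant value $(i(r),j(r))$ on $J_r$. Then for all $\omega\in\I$,
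$$
N(\omega;\bk,\bk')\le C\max_{H_1\preceq\cdots\preceq H_m}\exp\sum_{r:\,i(r)<j(r)}\#J_r\big(h_{i(r)j(r)}(H_r)+\epsilon\big).
$$
\end{lemma}
\begin{proof}
Let $z_r$ be the restriction of $\omega|_\bk$ to $J_r$. Sorting paths by the vertices visited at the ends of the intervals gives
$$
N(\omega;\bk,\bk')\le\sum_{v_0,\dots,v_m\in V}\ \prod_{r=1}^mW_{i(r)j(r)}(v_{r-1},v_r;z_r).
$$
Apply Lemma \ref{le3} to the factors of a non-zero term. The resulting components satisfy $v_{r-1}\preceq H_r\preceq v_r$, so they form a chain. The factors with $i(r)=j(r)$ equal $1$.
\end{proof}

For the lower bound we follow a chain of components, using a largest fibre in each. For full shifts, the idea of maximising separately on each range of positions appears in \cite{FH}.

\begin{lemma}\label{le5}
For $\theta\in[0,1)$ there is $C>0$ such that $N(\theta t,t)\ge C^{-1}e^{tP(\theta)}$ for all large $t$.
\end{lemma}
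\begin{proof}
Take a chain $H_1\preceq\cdots\preceq H_M$ attaining $P(\theta)$, and put $m_r=\lfloor(p_r-p_{r-1})t\rfloor$. By the pigeonhole principle, there are vertices $u_r,v_r$ of $H_r$ and a set $\Gamma_r$ of paths of length $m_r$ from $u_r$ to $v_r$ whose labels have a common image under $\pi_{j_r}$ and distinct images under $\pi_{i_r}$, with
$$
\#\Gamma_r\ge(\#V)^{-2}\exp\big(m_rh_{i_rj_r}(H_r)\big).
$$
Fix a path of length less than $\#V$ from $v_r$ to $u_{r+1}$ for each $r<M$, and an infinite path from $v_M$. Concatenation assigns a sequence $\omega\in\I$ to each element of $\Gamma_1\times\cdots\times\Gamma_M$.

Let $q_r$ be the position at which the path from $\Gamma_r$ ends, and let $q_0=0$. Then $q_r=p_rt+O(1)$. Put $k_i=q_r$ if $\theta\ell_i=p_r$, and $k_i'=q_r$ if $\ell_i=p_r$. These depths are within a bounded distance of $\bk(\theta t)$ and $\bk(t)$, and $(\iota_{\bk'},\iota_\bk)=(i_r,j_r)$ on $(q_{r-1},q_r]$. So our sequences have the same $\omega|_\bk$ and distinct $\omega|_{\bk'}$. Lemma \ref{le1} now gives $\prod_r\#\Gamma_r\le CN(\theta t,t)$.
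\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2} for the Assouad dimension and spectrum]
Apply Lemma \ref{le4} to $\bk(\theta t)$ and $\bk(t)$, with $J_r=(p_{r-1}t,p_rt]\cap\mathbb N$. Together with Lemma \ref{le5}, this gives $t^{-1}\log N(\theta t,t)\to P(\theta)$. So \eqref{eS} holds, and the case $\theta=0$ shows that $\dim_BX$ exists.

If $\theta\ge\theta_*$, the intervals $(\theta\ell_i,\ell_i]$ are disjoint. On the $i$-th of them $(i_r,j_r)=(i,i+1)$, and outside them $i_r=j_r$. Hence $P(\theta)=(1-\theta)\alpha$, and $\dim_AX\ge\dim_A^\theta X=\alpha$.

For the reverse inequality, fix $\epsilon>0$ and a large $\tau$. Let $\bk=\bk(t)$, $\bk'=\bk(t+\tau)$ and $k_0'=0$. For all $t$ larger than some $t_0(\tau)$, Lemma \ref{le4} applies to the intervals $(k_{i-1}',k_i]$ and $(k_i,k_i']$. It gives
$$
N(t,t+\tau)\le Ce^{\tau(\alpha+s\ell_s\epsilon)},
$$
with $C$ independent of $\tau$. Since $N(t,t'')\le N(t,t')N(t',t'')$ for $t\le t'\le t''$, iteration yields $\dim_AX\le\alpha+s\ell_s\epsilon+\tau^{-1}\log C$. Let $\tau\to\infty$ and then $\epsilon\to0$.
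\end{proof}

\section{Lower dimension}\label{sec4}

When two scales are close, the product in Lemma \ref{le2} contains long runs of the matrices $B_i$. We shorten them by the pumping argument for finite automata. Call $(B_1(y),\dots,B_s(y))$ the \textit{type} of a word $y$ over $\D$.

\begin{lemma}\label{le6}
If $|y|\ge K$ and $L\ge K$ is an integer, there is a word of the same type as $y$ with length in $[L,L+K)$. Replacing a subword of a word in $\I^*$ by a word of the same type gives a word in $\I^*$.
\end{lemma}
\begin{proof}
Let $y=\zeta_1\cdots\zeta_k$, where $k\ge1$. The entry of $B_i(y)$ at $((U,c),(U',c'))$ counts certain words $\xi_1\cdots\xi_k$ over $\pi_i\D$, all of which satisfy
$$
\sum_{p=1}^k\Lambda^{k-p}\xi_p=c'-\pi_i\Lambda^kc+\pi_i\sum_{p=1}^k\Lambda^{k-p}\zeta_p.
$$
This equation has at most one solution. So the entries are $0$ or $1$, and there are at most $K$ types. Taking $i=1$ and $c=c'=0$ shows that $y\in\I^*$ if and only if $B_1(y)((V,0),(U,0))=1$ for some $U$. As types are multiplicative, this proves the second assertion.

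In a word of length at least $K$, two of the prefixes of lengths $0,\dots,K$ have the same type. The subword between their ends has length between $1$ and $K$, and can be repeated or deleted without changing the type. Repeat it until the length is at least $L$. Then delete such subwords as long as the length is at least $L+K$.
\end{proof}

\begin{lemma}\label{le7}
There is $C>0$ such that
$$
C^{-1}\nu^-(t+C,t+\tau)\le\beta_\tau\le C\nu^-(t-C,t+\tau)
$$
whenever $\tau\ge0$ and $\ell_it-\ell_{i-1}(t+\tau)\ge K+1$ for $1\le i\le s$.
\end{lemma}
\begin{proof}
Put $L_i=\lfloor\ell_it\rfloor-\lfloor\ell_{i-1}t\rfloor-\lfloor\ell_{i-1}\tau\rfloor$, so that $L_i\ge K$. Suppose that $\omega\in\I$ begins with $y_1z_1\cdots y_sz_s$, where
\begin{equation}\label{e41}
L_i\le|y_i|<L_i+K,\qquad|z_i|=\lfloor\ell_i\tau\rfloor.
\end{equation}
Let $k_i$ and $k_i'$ be the positions at which $y_i$ and $z_i$ end. These depths are within $sK+1$ of $\bk(t)$ and $\bk(t+\tau)$. By Lemma \ref{le2},
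$$
N^*(\omega;\bk,\bk')=\be B_1(y_1)A_1(z_1)\cdots B_s(y_s)A_s(z_s)\one.
$$

Every $\omega\in\I$ has a prefix of this form. By Lemma \ref{le6} we can bring the lengths $|y_i|$ into $[K,2K)$, staying in $\I^*$ and keeping the product. Hence $\beta_\tau\le N^*(\omega;\bk,\bk')$, and Lemma \ref{le1} gives the upper bound.

Conversely, start with words attaining the minimum in \eqref{eB}, and use Lemma \ref{le6} to arrange \eqref{e41}. Extend the resulting word to some $\omega\in\I$. Then $\beta_\tau=N^*(\omega;\bk,\bk')$, and Lemma \ref{le1} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2} for the lower dimension and spectrum]
For each $\tau$, Lemma \ref{le7} applies to all large $t$. Its lower bound gives $\liminf_{\tau\to\infty}\tau^{-1}\log\beta_\tau\ge\dim_LX$.

Now fix $\tau$, and put $m=\lceil\beta_\tau/C\rceil$ and $\rho=e^{-\tau-C}$. By the upper bound, for all small $R$ and all $x\in X$, the set $X\cap B(x,R)$ contains $m$ points at mutual distances greater than $\rho R$. Put $R'=\rho R/8$. The balls of radius $2R'$ about these points lie in $B(x,2R)$ and are more than $4R'$ apart. Repeating this $k$ times produces $m^k$ points of $X\cap B(x,2R)$ which are more than $4(\rho/8)^kR$ apart. Therefore
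$$
\dim_LX\ge\frac{\log m}{\log(8/\rho)}\ge\frac{\log\beta_\tau-\log C}{\tau+C+\log8}.
$$
Letting $\tau\to\infty$ shows that the limit in \eqref{eA} exists and equals $\dim_LX$.

Finally, let $\theta>\theta_*$, so that $\theta\ell_i>\ell_{i-1}$ for all $i$. For large $T$, Lemma \ref{le7} applies with $t=\theta T\pm C$ and $t+\tau=T$. It gives
$$
C^{-1}\beta_{(1-\theta)T-C}\le\nu^-(\theta T,T)\le C\beta_{(1-\theta)T+C},
$$
and hence $\dim_L^\theta X=\dim_LX$.
\end{proof}

For strongly connected carpets the formula splits into a projection term and a smallest fibre term, as it does for full shifts \cite{F14}.

\begin{corollary}\label{c1}
Let $s=2$ and let $G$ be strongly connected. Let $\gamma_k$ be the minimum of $\be B_1(y)A_1(z)\one$ over $yz\in\I^*$ with $K\le|y|<2K$ and $|z|=k$. Then
$$
\dim_LX=\dim_B\pi_2(X)+\lim_{k\to\infty}\frac{\log\gamma_k}{k\log n_1}.
$$
\end{corollary}
\begin{proof}
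The entry of $A_2(z_2)\one$ at $(U,c)$ counts the projected labels of paths of length $|z_2|$ starting in $U$. By strong connectivity it equals $\exp(\tau\dim_B\pi_2(X)+o(\tau))$. By Lemma \ref{le2},
$$
\be B_1(y_1)A_1(z_1)B_2(y_2)\one\asymp\be B_1(y_1)A_1(z_1y_2)\one,
$$
since both sides are values of $N^*$ with the same $\bk$ and with depths $\bk'$ differing by less than $2K$. So $\beta_\tau$ is $\exp(\tau\dim_B\pi_2(X)+o(\tau))$ times the minimum of $\gamma_k$ over $K\le k-\lfloor\ell_1\tau\rfloor<2K$. Extending a word by one letter gives $\gamma_{k+1}\le C\gamma_k$, and the corollary follows from Theorem \ref{th1}.
\end{proof}

\begin{remark}\label{re1}
Let $d=2$, $(n_1,n_2)=(3,2)$ and $V=\{0,1\}$. At each vertex put loops labelled $(0,0)$ and $(0,1)$. For $x\in\{1,2\}$ and $y\in\{0,1\}$, put an edge labelled $(x,y)$ from the vertex $y$ to each of the two vertices. Every vertex has an incoming edge with every label, so $\I=\D^{\mathbb N}$. Thus $X=[0,1]^2$ and $\dim_LX=2$. Also, each $X_v$ contains a rectangle.

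However, from the vertex $v$ there is exactly one path of length $k$ whose second digits all equal $1-v$. Choose this row word, and $y'=\emptyset$, in the inner minimum defining the sequence called $\beta_k$ in \cite[Subsection 2.2]{QWW}. The sum there has a single term, equal to $3^k$. So the formula of \cite[Theorem 1.1]{QWW} gives at most $1$. The reason is that it chooses the thinnest row separately for each vertex, while the sets $X_v$ overlap in $X$.
\end{remark}

\section{Comparison between Hausdorff, box and Assouad dimensions}\label{sec5}

At scale $e^{-ut}$, the $i$-th block is read at position $\ell_iut$. The proofs of Theorems \ref{th3}--\ref{th5} bound the box dimension by an integral of $\sum_ig_i(\ell_iu)$, where $g_i(p)$ measures the dimension carried by the $i$-th block near position $pt$. The Assouad dimension controls this sum, taken at different positions. The Hausdorff dimension controls the sum $\sum_ig_i(p)$, taken at a single position.

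\subsection{Graph-directed sponges}

\begin{proof}[Proof of Theorem \ref{th3}]
By \eqref{eS} with $\theta=0$, there is a chain $H_1\preceq\cdots\preceq H_s$ such that
$$
\dim_BX=\sum_{r=1}^s(\ell_r-\ell_{r-1})h_{r,s+1}(H_r).
$$
Let $\mu$ be a measure of maximal entropy on $\I_{H_1}$. Define $g_i$ on $(0,\ell_i]$ by
$$
g_i(p)=\begin{cases}\ell_i\big(h(\pi_i\mu)-h(\pi_{i+1}\mu)\big)&\text{if }p\le\ell_1,\\ \ell_ih_{i,i+1}(H_r)&\text{if }\ell_{r-1}<p\le\ell_r,\ 2\le r\le i.\end{cases}
$$
Since $h(\mu)=h_{1,s+1}(H_1)$, the first inequality in \eqref{e21} gives
$$
\dim_BX\le\sum_{i=1}^s\frac1{\ell_i}\int_0^{\ell_i}g_i(p)\,dp=\int_0^1\sum_{i=1}^sg_i(\ell_iu)\,du.
$$
If $u\le\kappa$, then $\ell_iu\le\ell_1$ for every $i$, and the integrand is at most $\dim_HX$ by Proposition \ref{p1}(i). For any $u$, the components attached to the positions $\ell_1u<\cdots<\ell_su$ form a chain. So the integrand is at most $\dim_AX$, by \eqref{e21} and \eqref{eA}. This proves \eqref{eLin}.

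For sharpness, take two vertices and one edge from the first to the second. At the first vertex put $n_1$ loops, labelled by the digits supported on the first coordinate. At the second put $n_s$ loops, labelled by the digits supported on the last coordinate. Then $X$ is a countable union of segments, so $\dim_HX=1$. Theorems \ref{th1} and \ref{th2} give $\dim_AX=2$ and $\dim_BX=2-\kappa$.

By \eqref{eLin}, $\dim_BX=\dim_AX$ implies $\dim_HX=\dim_BX$. Conversely, suppose that $G$ is strongly connected and $\dim_HX=\dim_BX$. Then $\I$ has weak specification. Dividing the estimates of Proposition \ref{p1}(ii) for $i+1$ and $i$ shows that
$$
h_{i,i+1}(\I)=\htop(\pi_i\I)-\htop(\pi_{i+1}\I)
$$
for $i<s$, and this identity is trivial for $i=s$. The formulas for $\dim_AX$ and $\dim_BX$ then agree.
\end{proof}

\begin{remark}\label{re2}
Let $d=2$, $(n_1,n_2)=(7,3)$ and $V=\{0,2\}$. For each $y\in V$, take two loops at $y$ labelled $(0,y)$ and $(2,y)$, an edge from $y$ to $2-y$ labelled $(4,y)$, and a loop at $2-y$ labelled $(6,y)$. The graph is strongly connected and its labels are distinct. Each vertex has two incoming edges with each second digit. Hence $h_{12}=h_{23}=\log2$ and $h_{13}=\log4$, and Theorems \ref{th1}--\ref{th3} give
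$$
\dim_HX=\dim_BX=\dim_AX=(\ell_1+\ell_2)\log2.
$$
All digits are even, so $N^*=N$. The loop $(6,0)$ is the only edge leaving the vertex $2$ with second digit $0$. Using powers of this letter in \eqref{eB} gives $\beta_\tau\le2^{\ell_2\tau}$. Thus $\dim_LX\le\ell_2\log2<\dim_HX$.
\end{remark}

\subsection{General invariant sets}

Let $\I$ be any subshift, and let $h,b,a$ be as in Theorem \ref{th4}. We write $\sH$ for Shannon entropy. The next lemma is a finite version of Proposition \ref{p1}(i). It uses Misiurewicz's argument for the variational principle \cite[Theorem 8.6]{W}.

\begin{lemma}\label{le8}
There are numbers $\epsilon_q\to0$ such that every random word $Y$ with values in $\I^q$ satisfies
$$
\sum_{i=1}^s\ell_i\sH(\pi_iY\mid\pi_{i+1}Y)=\sum_{i=1}^s(\ell_i-\ell_{i-1})\sH(\pi_iY)\le q(h+\epsilon_q).
$$
\end{lemma}
\begin{proof}
The identity is summation by parts. Let $Y_q$ maximise the sum. Choose a probability measure $\eta_q$ on $\I$ whose first $q$ letters have the law of $Y_q$, and put $\mu_q=q^{-1}\sum_{p=0}^{q-1}\sigma^p\eta_q$. Let $\sH_k(\cdot)$ be the entropy of the first $k$ letters under a measure. Cut $Y_q$ into words of length $k$, and average over the $k$ possible starting points. Subadditivity and concavity of entropy give
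$$
\frac1q\sH(\pi_iY_q)\le\frac1k\sH_k(\pi_i\mu_q)+\frac{2k}q\log\#\D.
$$
Every subsequence of $(\mu_q)$ has a further subsequence converging to an invariant measure $\mu$ on $\I$. Along it, letting $q\to\infty$ and then $k\to\infty$, we get $\limsup q^{-1}\sH(\pi_iY_q)\le h(\pi_i\mu)$ for all $i$. The weights $\ell_i-\ell_{i-1}$ are positive, so Proposition \ref{p1}(i) completes the proof.
\end{proof}

We now spread mass uniformly over the boxes of one scale, and control it at coarser scales by the Assouad dimension. A similar step is used for intermediate dimensions in \cite[Proposition 2.4]{FFK}.

\begin{lemma}\label{le9}
There are measurable functions $g_i:(0,\ell_s]\to[0,d_i]$ such that $\sum_ig_i\le h$ and
$$
b\le\int_0^1\min\Big\{a,\ \sum_{i=1}^sg_i(\ell_iu)\Big\}\,du.
$$
\end{lemma}
\begin{proof}
Let $t\to\infty$ along a sequence for which $t^{-1}\log N(0,t)\to b$. For each $t$, take a random $\omega\in\I$ such that $\omega|_{\bk(t)}$ is uniformly distributed over its $N(0,t)$ possible values. Put
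$$
f_t(u)=t^{-1}\sH\big(\omega|_{\bk(ut)}\big),\qquad0\le u\le1.
$$
For $u<u'$ we have $0\le f_t(u')-f_t(u)\le t^{-1}\log N(ut,u't)$. By Helly's selection theorem we may assume that $f_t\to f$ pointwise. Then $f(0)=0$, $f(1)=b$, and $f$ is $a$-Lipschitz by Lemma \ref{le1}.

Put $q=\lfloor\sqrt t\rfloor$ and cut $\omega$ into consecutive words $Y_1,Y_2,\dots$ of length $q$. They all lie in $\I^q$. Define
$$
g_{i,t}(p)=\frac{\ell_i}q\sH(\pi_iY_m\mid\pi_{i+1}Y_m)\qquad\text{for }(m-1)q<pt\le mq.
$$
Then $0\le g_{i,t}\le d_i$, and $\sum_ig_{i,t}\le h+\epsilon_q$ by Lemma \ref{le8}. After passing to a subsequence, each $g_{i,t}$ has a weak-$*$ limit $g_i$ in $L^\infty(0,\ell_s)$. These limits satisfy the required bounds, once they are redefined on a null set.

Pass from $\omega|_{\bk(ut)}$ to $\omega|_{\bk(u't)}$ by revealing the $i$-th block on $(\ell_iut,\ell_iu't]$, for $i=s,\dots,1$ in turn. If $Y_m$ lies inside this interval, then $\pi_{i+1}Y_m$ is already known. So revealing its $i$-th block adds at most $\sH(\pi_iY_m\mid\pi_{i+1}Y_m)$ to the entropy. At most $2q$ positions of the interval are left over. Hence
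$$
f_t(u')-f_t(u)\le\sum_{i=1}^s\frac1{\ell_i}\int_{\ell_iu}^{\ell_iu'}g_{i,t}(p)\,dp+O(q/t).
$$
In the limit, $f(u')-f(u)\le\int_u^{u'}\sum_ig_i(\ell_iv)\,dv$. Therefore $f'(u)\le\min\{a,\sum_ig_i(\ell_iu)\}$ for almost every $u$, and integration gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Put $\phi(u)=\max\{0,\,a-\sum_ig_i(\ell_iu)\}$. By Lemma \ref{le9}, $a-b\ge\int_0^1\phi$. For $0<v<1$,
$$
\int_v^1\sum_{i=1}^sg_i(\ell_iu)\frac{du}u=\sum_{i=1}^s\int_{\ell_iv}^{\ell_i}g_i(p)\frac{dp}p\le\int_{\ell_1v}^{\ell_s}h\,\frac{dp}p=h\log\frac1{\kappa v}.
$$
With $v_0=\kappa^{h/(a-h)}$, it follows that
$$
\int_v^1\phi(u)\frac{du}u\ge a\log\frac1v-h\log\frac1{\kappa v}=(a-h)\log\frac{v_0}v.
$$
Since $\phi\ge0$, Fubini's theorem gives
$$
\int_0^1\phi(u)\,du=\int_0^1\!\int_v^1\phi(u)\frac{du}u\,dv\ge(a-h)\int_0^{v_0}\log\frac{v_0}v\,dv=(a-h)v_0.
$$
This is \eqref{eExp}. In particular $b=a$ forces $h=a$, and then the lower box dimension, which lies between $h$ and $b$, has the same value.
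\end{proof}

\subsection{Attainable dimensions in the plane}

Let $d=s=2$. Our examples are obtained by prescribing the positions at which non-zero digits are allowed. For earlier subshifts built to exploit the two different reading positions, see \cite{FJ,J23}.

A \textit{profile} is a map $\rho=(\rho_1,\rho_2):(0,\infty)\to[0,1]^2$. Let $\F$ be a non-empty family of profiles with values in a common finite set $\mathcal R$. Assume that each is constant on the intervals of a partition of $(0,\infty)$, and that the number of these intervals is bounded on $\F$. The \textit{mask} of $\rho$ is the sequence $\chi=(\chi_1,\chi_2)$ given by
$$
\chi_i(p)=\lfloor p\rho_i(p)\rfloor-\lfloor(p-1)\rho_i(p)\rfloor\in\{0,1\},\qquad p\in\mathbb N.
$$
Let $\mathcal M$ be the closure of the set of all shifts of the masks of profiles in $\F$. For $\chi\in\mathcal M$, let $Z_\chi$ consist of those $\omega\in\D^{\mathbb N}$ such that $\omega_p^{(i)}=0$ whenever $\chi_i(p)=0$. By compactness, $\bigcup_{\chi\in\mathcal M}Z_\chi$ is a subshift. Denote its image under $\Pi$ by $X_\F$. For $x\ge0$, put
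$$
S_\rho(t,t';x)=\int_t^{t'}\big(\rho_1(\ell_1u+x)+\rho_2(\ell_2u+x)\big)\,du.
$$

\begin{lemma}\label{le10}
For the set $X_\F$ and $0\le t\le t'$,
$$
\sup_{\rho\in\F}S_\rho(t,t';0)-C\le\log N(t,t')\le\sup_{\rho\in\F,\,x\ge0}S_\rho(t,t';x)+C\log(2+t'-t).
$$
Moreover, $\dim_HX_\F\le\max\{r_1+r_2:(r_1,r_2)\in\mathcal R\}$. If $\F$ contains the constant profile $(r_1,r_2)$, then $\dim_HX_\F\ge r_1+r_2$.
\end{lemma}
\begin{proof}
Let $\chi$ be the mask of $\rho$. By telescoping, $\chi_i$ has $\int_J\rho_i+O(1)$ ones in any interval $J$. Consider the digits $\omega_p^{(i)}$ with $p\in(\ell_it,\ell_it']$, $i=1,2$. For $\omega\in Z_{\sigma^x\chi}$ they can be chosen, independently of all other digits, in $\exp(S_\rho(t,t';x)+O(1))$ ways. This gives the lower bound.

For fixed $r$, the sequence $\lfloor pr\rfloor-\lfloor(p-1)r\rfloor$ codes a circle rotation, and has at most $k+1$ subwords of length $k$. Hence the number of words of length $k$ in $\mathcal M$ grows at most polynomially. So the number of patterns which elements of $\mathcal M$ show on the two intervals $(\ell_it,\ell_it']$ is bounded by a polynomial in $t'-t$. Each pattern is shown by a shift of the mask of some $\rho\in\F$. Summing over the patterns gives the upper bound.

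Any $\chi\in\mathcal M$ is a limit of shifted masks. Along a subsequence, each of the boundedly many shifted break points either stays bounded above or tends to $+\infty$. Since $\mathcal R$ is finite, some shift of $\chi$ is therefore a limit of shifts of the mask of one constant profile $r\in\mathcal R$. Thus $X_\F$ is covered by countably many affine images of the sets $X_{\{r\}}$. By the first part, $\ubd X_{\{r\}}\le r_1+r_2$, and the upper bound on $\dim_HX_\F$ follows.

Finally, let $\chi$ be the mask of the constant profile $r$. The uniform product measure on $Z_\chi$ gives each value of $\omega|_{\bk(t)}$ mass at most $Ce^{-(r_1+r_2)t}$. The mass distribution principle gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
Write $c=\min\{h,2-h\}$. This is the length of the interval $I_h=[\max\{0,h-1\},\min\{1,h\}]$.

\vspace{0.2cm}
\textit{The ``only if'' part.} Apply Lemma \ref{le8} with $\pi_iY$ uniformly distributed on $\pi_i\I^q$. Since $\sH(\pi_jY)\ge\sH(\pi_iY)$ for $j\le i$, we obtain $\ell_i\htop(\pi_i\I)\le h$ for $i=1,2$. As $h_{i,i+1}(\I)\le\htop(\pi_i\I)$, \eqref{e22} gives $a\le2h$. Only the upper bound on $b$ remains to be proved.

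Take $g_1,g_2$ from Lemma \ref{le9}, and put $g(u)=\max\{g_2(\ell_2u),h-1\}$ for $0<u\le1$. Then $g$ takes values in $I_h$, and
$$
g_1(\ell_1u)\le\min\{1,h-g_2(\ell_1u)\}=h-g(\kappa u).
$$
So $b-h\le\int_0^1\psi$, where $\psi(u)=\min\{a-h,\ g(u)-g(\kappa u)\}$. By telescoping,
$$
\sum_{m=0}^{j-1}\psi(\kappa^mu)\le\min\{j(a-h),c\}.
$$
Therefore
\begin{align*}
\int_0^1\psi(u)\,du&=\int_\kappa^1\sum_{m\ge0}\kappa^m\psi(\kappa^mu)\,du\\
&=(1-\kappa)\int_\kappa^1\sum_{j\ge1}\kappa^{j-1}\sum_{m=0}^{j-1}\psi(\kappa^mu)\,du\le\Phi(h,a-h).
\end{align*}

\vspace{0.2cm}
\textit{The ``if'' part.} Assume \eqref{eReg}. We construct one set with the right Hausdorff and box dimensions, and another with the right Assouad dimension.

The function $\Phi(h,\cdot)$ is continuous and non-decreasing, and vanishes at $0$. Choose $\delta\in[0,a-h]$ with $b=h+\Phi(h,\delta)$. Put $m_j=\min\{j\delta,c\}$ and
$$
g(u)=\min\{1,h\}-m_j\qquad\text{for }\kappa^{j+1}<u\le\kappa^j,\ j\ge0.
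$$
This is a non-decreasing step function with finitely many values, all in $I_h$. It satisfies $g(u)-g(\kappa u)\le\delta$ and
\begin{equation}\label{e51}
\int_0^1\big(g(u)-g(\kappa u)\big)\,du=(1-\kappa)\sum_{j\ge0}\kappa^j(m_{j+1}-m_j)=\Phi(h,\delta).
\end{equation}
Let $\F'$ consist of the constant profile $(h/2,h/2)$ and, for all real $T\ge1$, the profiles
$$
\rho^T(p)=\begin{cases}\big(h-g(\frac p{\ell_2T}),\ g(\frac p{\ell_2T})\big)&\text{if }p\le\ell_2T,\\(0,0)&\text{if }p>\ell_2T.\end{cases}
$$
Let $X'=X_{\F'}$. Lemma \ref{le10} gives $\dim_HX'=h$.

For $x\ge0$, the positions $p=\ell_1u+x$ and $p'=\ell_2u+x$ satisfy $\kappa p'\le p\le p'$. If $p'\le\ell_2T$, the monotonicity of $g$ gives $\rho_1^T(p)+\rho_2^T(p')\le h+\delta$. If $p'>\ell_2T$, this sum is at most $h$. By Lemma \ref{le10}, $\dim_AX'\le h+\delta\le a$. The ``only if'' part now gives $\ubd X'\le h+\Phi(h,\delta)=b$. On the other hand, $S_{\rho^T}(0,T;0)=bT$ for every $T$, by \eqref{e51}. Hence $\dim_BX'$ exists and equals $b$.

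Next, let $\F''$ consist of the profiles, indexed by $T\ge1$, whose $i$-th entry equals $a/2$ on $(\ell_iT,\ell_i(T+\sqrt T)]$ and vanishes elsewhere. Let $X''=X_{\F''}$. For such a profile,
$$
S_\rho(t,t';x)\le a(t'-t),\qquad S_\rho(T,T+\sqrt T;0)=a\sqrt T.
$$
So $\dim_AX''=a$. If at most one entry of $\rho$ contributes to $S_\rho(t,t';x)$, then $S_\rho(t,t';x)\le a(t'-t)/2$. If both contribute, then $[x,x+\ell_2t']$ meets both supports, so $\ell_2t'\ge(\ell_2-\ell_1)T-\ell_1\sqrt T$. In that case $S_\rho(t,t';x)\le a\sqrt T=O(\sqrt{1+t'})$. Lemma \ref{le10} thus gives
\begin{equation}\label{e52}
\dim_A^\theta X''\le a/2\le h\qquad\text{for all }\theta\in[0,1).
\end{equation}
In particular $\ubd X''\le h$. The invariant set $X'\cup X''$ therefore has Hausdorff dimension $h$, box dimension $b$ and Assouad dimension $a$.
\end{proof}

\begin{remark}
For $a>0$, \eqref{e52} shows that the Assouad spectrum of $X''$ stays at or below half of its Assouad dimension. So the equality $\dim_A^\theta X=\dim_AX$ in Theorem \ref{th2} does not extend to all invariant sets.
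\end{remark}

\end{document}
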